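# LOCAL MOVES AND THE THREEFOLD BRANCHED COVER OF A LINK

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper determines how many strings are needed in a finite system of local moves which classifies oriented links by the mod 2 homology of their threefold branched covers. The answer is four.

Let $T_n$ be the trivial link of $n$ components. Let $P_L(y)\in\mathbb Z[y^{\pm1}]$ be the specialization of the Homflypt polynomial ([FYHLMO], [PT]) defined by

$$P_{T_1}=1,\qquad P_{L_+}+P_{L_-}=yP_{L_0}.\tag{1.1}$$

Thus $P_{T_n}=\delta^{n-1}$, where $\delta=2/y$. Let $M_L$ be the threefold cyclic cover of $S^3$ branched over $L$. Lickorish and Millett [LM] proved that

$$P_L(-1)=(-2)^{d(L)},\qquad\text{where }\ 2d(L)=\dim H_1(M_L;\mathbb Z_2).\tag{1.2}$$

In particular $d(T_n)=n-1$.

A *move on $n$ strings*, $n\ge1$, is a pair of oriented tangles with the same $2n$ ends; closed components are allowed. It is performed by replacing either tangle by the other inside a link. We call a move *admissible* if it never changes $d$. Three moves will concern us:

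- $t_3$ inserts three half twists in two arcs with the same direction;
- $\bar t_4$ inserts four half twists in two arcs with opposite directions;
- $\Theta$ inserts two full twists in a bunch of four parallel arcs, two in each direction.

Przytycki conjectured that $t_3$ and $\bar t_4$ reduce every oriented link to a trivial link ([P2], [K, Problem 1.59(4)]). Both moves are admissible, so this would make $d$ a complete invariant for them. More generally, one may ask whether *any* finite system of moves has $d$ as a complete invariant, and on how many strings. Our main result is the following.

**Theorem 1.3.**

*(a) The moves $t_3$ and $\Theta$ are admissible, and they reduce every oriented link $L$ to $T_{d(L)+1}$. Hence two links are related by these moves if and only if they have the same $d$.*

*(b) Let $\mathcal M$ be a finite set of admissible moves on at most three strings, and let $\mathcal F$ be a finite set of links. Then some knot cannot be changed by $\mathcal M$ into any link built from trivial links and members of $\mathcal F$ by connected sums and split unions.*

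Part (a) is proved in §2 and part (b) in §3.

By (b), the $t_3,\bar t_4$ conjecture is false, and it cannot be rescued by admitting finitely many exceptional links or finitely many further admissible moves on two or three strings. Part (a) is its corrected form.

The obstruction in (b) is the logarithmic derivative

$$\nu(L)=P_L'(-1)/P_L(-1)\in\mathbb Z[\tfrac12].\tag{1.4}$$

A move on three strings which preserves $P_L(-1)$ changes $\nu$ by fractions with bounded denominator. The denominators of $\nu$ itself, however, are unbounded.

**Example 1.5.** Take four parallel unlinked circles, two in each direction, and encircle the whole bunch by $k$ parallel, equally oriented rings. Call the resulting link $H_k$. We will see that if $3\nmid k$, then $d(H_k)=k-1$ and $\nu(H_k)\equiv16/(-2)^k \pmod{\mathbb Z}$.

**Remark 1.6.** The move $\bar t_4$ is a special case of $\Theta$: let two of the four arcs be the sides of a finger, which is withdrawn after the twisting. Also, the order of the four orientations in $\Theta$ does not matter, because the full twist is a central braid.

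## 2. Proof of the Main Theorem, part (a)

We write $\sim$ for the equivalence of links, or of tangles with fixed ends, generated by isotopy, $t_3$ and $\Theta$. It is compatible with gluing of tangles and, by Remark 1.6, it includes $\bar t_4$. We will show that the class of a braid depends only on its image in a finite unitary group. That group will then let us remove the strings of a closed braid one at a time.

**Admissibility**

Let $L^{(j)}$ be obtained from $L$ by $j$ positive half twists in two given arcs with the same direction. Applying 1.1 twice gives

$$P_{L^{(3)}}-P_L=(y+1)\big((y-1)P_{L^{(1)}}-P_L\big).\tag{2.1}$$

So $t_3$ is admissible.

The move $\Theta$ is a $\pm\frac12$ surgery on a circle $C$ which has linking number zero with $L$. This circle lifts to three circles in $M_L$. On each of them the surgery replaces the meridian $m$ by $m\pm2l$, where $l$ is a lifted longitude. The two slopes agree mod 2, so $H_1(M_L;\mathbb Z_2)$ is unchanged.

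It remains to prove that every link is equivalent to some trivial link.

**The Unitary Group**

Let $F=\{0,1,\epsilon,\epsilon^2\}$ be the field of four elements, with $\bar c=c^2$. Fix a large $N$ with $3\mid N+1$. Let $V$ have basis $\alpha_0,\dots,\alpha_N$ and the Hermitian form, linear in the first variable, given by

$$\langle\alpha_i,\alpha_j\rangle=1\ \text{ if }|i-j|\le1,\qquad\langle\alpha_i,\alpha_j\rangle=0\ \text{ otherwise.}$$

The Gram determinants satisfy the Fibonacci recursion mod 2. Hence the span of $m$ consecutive basis vectors is degenerate exactly when $m\equiv2\pmod 3$, and then its radical is a line. In particular $V$ is nondegenerate.

We number the strings of a braid from $0$, with $\sigma_i$ crossing the strings $i$ and $i+1$. The group $B_n$ is generated by $\sigma_1,\dots,\sigma_{n-1}$; the string $0$ is kept in reserve. Unless we say otherwise, all strings point upwards. Put

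$$E_n=\operatorname{span}(\alpha_1,\dots,\alpha_{n-1}),\qquad\rho(\sigma_i)w=w+\epsilon^2\langle w,\alpha_i\rangle\alpha_i .$$

Each $\rho(\sigma_i)$ is an isometry of order 3 and determinant $\epsilon$. Since $\rho(\sigma_i\sigma_{i+1})\alpha_i=\epsilon^2\alpha_{i+1}$, the braid relations hold. This is a form of the Burau representation.

For a subspace $W$, let $U(W)$ be the group of isometries $g$ with $(g-1)V\subset W$. Equivalently, $g$ fixes $W^\perp$ pointwise. Witt's extension theorem gives:

**2.2.** *If $u,u'\notin W^\perp$, $\ u-u'\in W$ and $\langle u,u\rangle=\langle u',u'\rangle$, then $u=gu'$ for some $g\in U(W)$.*

If $u\ne0$, $c\ne0$ and $c+\bar c=\langle u,u\rangle$, then $w\mapsto w+c^{-1}\langle w,u\rangle u$ is an isometry with *root* $u$. For $\langle u,u\rangle=1$ we get two mutually inverse *reflections* of order 3. For $\langle u,u\rangle=0$ we get one *transvection*, of order 2. Two transvections with non-orthogonal roots generate $SU_2(2)\cong S_3$, so their product has order 3.

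Now let $g\in U(W)$, $x\in V$ and $u=gx-x$. Then $c=\langle x,u\rangle$ satisfies $c+\bar c=\langle u,u\rangle$, and $u$ is orthogonal to every vector fixed by $g$. This gives:

**2.3.** *If $\langle gx-x,x\rangle\ne0$, there is a reflection or transvection $t\in U(W)$ with root $gx-x$ such that $t^{-1}g$ fixes $x$ and all vectors fixed by $g$.*

**Lemma 2.4.** *(i) $\rho((\sigma_i\sigma_{i+1})^3)$ is the transvection with root $\alpha_i+\alpha_{i+1}$.*

*(ii) $\rho(B_n)=U(E_n)$, and likewise for any other set of consecutive generators.*

We postpone the proof to the Appendix. We also need two known results on quotients of braid groups.

**Theorem 2.5.** *(i) (Coxeter [C].) The quotient of $B_4$ by the relation $\sigma_1^3=1$ has order 648.*

*(ii) (Assion [A]; see also [CM, §2].) If $m\ge4$ and $m\not\equiv2\pmod3$, then the quotient of $B_{m+1}$ by the relations*

$$\sigma_1^3=1,\qquad\big((\sigma_1\sigma_2)^3(\sigma_3\sigma_4)^3\big)^3=1$$

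*is isomorphic to the unitary group $GU_m(2)$.*

The group $U(E_4)\cong GU_3(2)$ has order 648, so by Lemma 2.4 it is the quotient in (i). The roots $\alpha_1+\alpha_2$ and $\alpha_2+\alpha_3$ are not orthogonal. Therefore

$$\big((\sigma_2\sigma_3)^3(\sigma_1\sigma_2)^3\big)^3=1\quad\text{in }B_4/\langle\!\langle\sigma_1^3\rangle\!\rangle.\tag{2.6}$$

Similarly $\rho$ satisfies both relations of (ii). It maps the group generated by $\sigma_0,\dots,\sigma_N$ onto $U(V)\cong GU_{N+1}(2)$. Comparing orders, we see that its kernel is normally generated by those two relations.

**Spare Strings**

Suppose two tangles, each with ends at the top, become equivalent when a vertical string $I$ is added at one side. Then they were equivalent already, because $I$ can be spliced into its neighbour from outside the tangle.

Indeed, if the two strings have the same direction, add a crossing between them at the top and close up the outer one. This only produces a curl. If they have opposite directions, join their upper ends and lead the lower end of $I$ back to the top. This only produces a zigzag.

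**From Four Strings to Five**

**Lemma 2.7.** *On five strings, $\big((\sigma_1\sigma_2)^3(\sigma_3\sigma_4)^3\big)^3\sim1$.*

*Proof.* Add three spare strings $6,7,8$ pointing downwards. We work in the group of $\sim$-classes of braids on the strings $1,\dots,8$ which have this pattern of orientations at both ends. It contains $\tau=\sigma_5^2$ and the $\sigma_i$ with $i\ne5$. The moves $t_3$ and $\bar t_4$ give $\sigma_i^3=\tau^2=1$. Put

$$b=\sigma_4,\qquad e=\sigma_6,\qquad b'=\tau b\tau,\qquad e'=\tau e\tau .$$

The full twist on the strings $4,5,6$ is $(\sigma_4\sigma_5^2)^2=bb'$, and it commutes with $b$. So $b$ commutes with $b'$. Likewise $e$ commutes with $e'$. Of course $b$ commutes with $e$, and $b'$ with $e'$.

The same full twist equals $\sigma_4^2\cdot\sigma_5\sigma_4^2\sigma_5$, whence $\sigma_5\sigma_4^2\sigma_5=b^{-1}b'$. The full twist on the strings $4,5,6,7$ is therefore

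$$\zeta=bb'\cdot e\,(b^{-1}b')\,e=(b'e)^2 .$$

It commutes with $b,e,\tau$, so also $\zeta=(be')^2$. The move $\Theta$ gives $\zeta^2=1$.

Let $(p,q)$ be either $(b,e')$ or $(b',e)$. Then $q^{-1}=\zeta pqp$ and $p^{-1}=\zeta qpq$. The first equality gives $pq^{-1}=\zeta p^{-1}qp$, so $(pq^{-1})^3=\zeta$. The second gives $qp^{-1}q=\zeta q^{-1}pq^{-1}$. Together they yield

$$pq^{-1}p=\zeta\,(q^{-1}pq^{-1})^{-1}=q^{-1}pq^{-1}.$$

Thus, with $f=e'^{-1}$ and $f'=e^{-1}$, both pairs $(b,f)$ and $(f',b')$ satisfy the braid relation, and

$$(bf)^3=\zeta=(f'b')^3.\tag{2.8}$$

Call a sequence of elements with trivial cubes a *chain* if neighbouring terms satisfy the braid relation and the other pairs commute. Since $\tau$ commutes with $\sigma_1,\sigma_2,\sigma_3,\sigma_7$, we have three chains:

$$(f',b',\sigma_3,b,f),\qquad(b',\sigma_3,b,f,\sigma_7^{-1}),\qquad(\sigma_1,\sigma_2,\sigma_3,b,f,\sigma_7^{-1}).$$

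Call a chain $(s_1,s_2,s_3,s_4)$ *good* if $((s_1s_2)^3(s_3s_4)^3)^3=1$. By 2.8,

$$(b'\sigma_3)^3(bf)^3=(b'\sigma_3)^3(f'b')^3,$$

and the cube of this element is trivial by 2.6, applied to the chain $(f',b',\sigma_3)$. So $(b',\sigma_3,b,f)$ is good.

In any chain of five terms, conjugation by $s_1s_2s_3s_4s_5$ takes the first four terms to the last four. The second chain thus shows that $(\sigma_3,b,f,\sigma_7^{-1})$ is good. The third then shows that $(\sigma_1,\sigma_2,\sigma_3,\sigma_4)$ is good. It remains to remove the three spare strings. ∎

**Proposition 2.9.** *Two braids on the same consecutive strings are equivalent if they have the same image under $\rho$.*

*Proof.* Add spare strings so that $\sigma_0,\dots,\sigma_N$ are all available. The braids then differ by the relations of Theorem 2.5(ii). These hold by $t_3$ and Lemma 2.7. Now remove the spare strings. ∎

**Removing a String**

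**Lemma 2.10.** *Let $\beta\in B_n$, $n\ge2$, and $g=\rho(\beta)$. Suppose that $\langle gx-x,x\rangle\ne0$ for some $x\in\rho(B_n)\alpha_n$, and let $t$ be as in 2.3. Then the closure of $\beta$ is equivalent to the closure of a braid $\beta'\in B_{n-1}$ for which $\rho(\beta')$ is conjugate to $t^{-1}g$.*

*Proof.* After conjugating $\beta$ we may assume that $x=\alpha_n$. Then $t^{-1}g$ fixes $E_n^\perp+F\alpha_n=E_{n-1}^\perp$. By Lemma 2.4 we can write $t^{-1}g=\rho(\beta')$ and $t=\rho(\gamma)$, with $\beta'\in B_{n-1}$ and $\gamma\in B_n$. By Proposition 2.9, $\beta\sim\gamma\beta'$. So it suffices to show that closing the last string of $\gamma$ gives a tangle equivalent to the trivial braid. In doing this we may add the spare string $0$.

The root $u\in E_n$ of $t$ is not orthogonal to $\alpha_n$, so we can scale it to have coefficient 1 at $\alpha_{n-1}$. Put

$$u'=\alpha_{n-1}\ \text{ if }\langle u,u\rangle=1,\qquad u'=\alpha_{n-2}+\alpha_{n-1}\ \text{ if }\langle u,u\rangle=0 .$$

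The second case occurs only for $n\ge3$. Let $W=\operatorname{span}(\alpha_0,\dots,\alpha_{n-2})$. No nonzero vector of $E_n$ lies in $W^\perp$: if $\alpha_i$ is the first basis vector occurring in it, then it is not orthogonal to $\alpha_{i-1}$.

By 2.2 and Lemma 2.4, $u=\rho(\eta)u'$ for a word $\eta$ in $\sigma_0,\dots,\sigma_{n-2}$. Hence $\gamma\sim\eta\gamma_0\eta^{-1}$, where $\gamma_0$ is $\sigma_{n-1}^{\pm1}$ or $(\sigma_{n-2}\sigma_{n-1})^3$. The braid $\eta$ does not involve the last string, so it is enough to treat $\gamma_0$.

For $\sigma_{n-1}^{\pm1}$ the closed string is a curl. In the other case write $a=\sigma_{n-2}$ and $b=\sigma_{n-1}$. Then

$$(ab)^3=a^2ba^2b\sim a^2ba^{-1}b .$$

When the last string is closed, the two crossings $b$ form a clasp of oppositely directed arcs. One $\bar t_4$ move changes both of them. We obtain $a^2b^{-1}a^{-1}b^{-1}=ab^{-1}a^{-1}$, whose partial closure is $aa^{-1}=1$. ∎

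The next lemma lists the braids to which Lemma 2.10 does not apply. Its proof is also in the Appendix.

**Lemma 2.11.** *Let $n\ge3$ and $g\in\rho(B_n)$. Suppose that $\langle gx-x,x\rangle=0$ for all $x\in\rho(B_n)\alpha_n$. Then either $g=1$, or $n\equiv1\pmod3$ and $g$ acts on $E_n$ as a scalar $\lambda\ne1$. In the latter case the orthogonal projection $\varpi$ of $\alpha_n$ to $E_n^\perp$ satisfies $\langle\varpi,\varpi\rangle=1$.*

**The Induction**

By Alexander's theorem every link is the closure of some $\beta\in B_n$. We use induction on $n$. For $n\le2$ the move $t_3$ suffices.

Let $n\ge3$ and $g=\rho(\beta)$. If Lemma 2.10 applies, we pass to $n-1$ strings. If $g=1$, then $\beta\sim1$ by Proposition 2.9. There remains the scalar case of Lemma 2.11. In that case $n\ge4$ and $\det g=\lambda^{n-1}=1$.

Replace $\beta$ by $\beta\sigma_n^{\pm1}\in B_{n+1}$, which has the same closure. Choose the sign so that its image $g_1$ has determinant $\lambda^{-1}$. Consider

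$$x=\alpha_{n+1}+\varpi+\alpha_1 .$$

We have $x-\alpha_{n+1}\in E_{n+1}$, and

$$\langle x,x\rangle=1,\qquad\langle x,\alpha_1\rangle=1,\qquad\langle x,\alpha_n\rangle=0 .$$

By 2.2 and Lemma 2.4, $x\in\rho(B_{n+1})\alpha_{n+1}$. Moreover $\rho(\sigma_n)$ fixes $x$, so $g_1x-x=(\lambda-1)\alpha_1$.

Thus Lemma 2.10 applies to $g_1$, and $t$ is the reflection with root $\alpha_1$ and determinant $\lambda$. We get an equivalent closed braid on $n$ strings whose image has determinant $\lambda^{-2}\ne1$. Both alternatives of Lemma 2.11 have determinant 1, so Lemma 2.10 applies to this new braid and brings us to $n-1$ strings. This proves Theorem 1.3(a). ∎

## 3. Moves on at most three strings

We now study the number $\nu$ of 1.4. It is additive under connected sum, and a split union adds 1 to the sum. In particular $\nu(T_n)=n-1$.

At $y=-1$, relation 1.1 says that three powers of $-2$ add up to zero. This forces the exponents to be $j,j,j+1$ in some order. So:

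**3.1.** *A crossing change or a smoothing changes $d$ by at most one.*

**Proposition 3.2.** *For each admissible move on at most three strings there is an integer $r$ such that the move always changes $\nu$ by an element of $2^{-r}\mathbb Z$.*

*Proof.* By enlarging the ball to take in further small arcs of the link, we may assume that there are exactly three strings. Position the two tangles $S,S'$ of the move with their inputs at the bottom.

Resolve each of them by crossing changes and smoothings into descending diagrams, as in [PT, §2]. The leaves of these two finite resolving trees are positive permutation braids $w\in B_3$, possibly with split circles. Hence there are $c_w\in\mathbb Z[y^{\pm1}]$ such that, for every outside tangle $X$,

$$P_{S\cup X}-P_{S'\cup X}=\sum_w c_w\,P_{w\cup X}.\tag{3.3}$$

By 3.1 and admissibility there is an $r$, independent of $X$, such that $d(w\cup X)\ge d(S\cup X)-r$ for all $w$ which occur.

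We claim that all $c_w(-1)$ vanish. The six braids $w$ form a basis of the Hecke algebra

$$\mathcal H=\mathbb C[B_3]/(\sigma_i^2+\sigma_i+1).$$

Let $\operatorname{tr}$ be the trace on $\mathcal H$ which evaluates $P$ at $-1$ on closed braids. Since the move is admissible, 3.3 shows that $c=\sum c_w(-1)w$ satisfies $\operatorname{tr}(ch)=0$ for all $h\in\mathcal H$.

Put $\omega=e^{2\pi i/3}$. The algebra $\mathcal H$ has the characters $\sigma_i\mapsto\omega$ and $\sigma_i\mapsto\omega^2$, and the irreducible representation

$$\sigma_1\mapsto\begin{pmatrix}\omega&1\\0&\omega^2\end{pmatrix},\qquad\sigma_2\mapsto\begin{pmatrix}\omega^2&0\\-1&\omega\end{pmatrix}.$$

So $\mathcal H\cong\mathbb C\oplus\mathbb C\oplus M_2(\mathbb C)$. The values of $\operatorname{tr}$ on $1,\sigma_1,\sigma_1\sigma_2$ are $4,-2,1$. Solving for its weights on the three summands gives $\frac12,\frac12,\frac32$. None of these is zero, so $c=0$, as claimed.

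Now differentiate 3.3 at $y=-1$:

$$P'_{S\cup X}(-1)-P'_{S'\cup X}(-1)=\sum_w c_w'(-1)\,(-2)^{d(w\cup X)} .$$

The numbers $c_w'(-1)$ are integers. Dividing by $(-2)^{d(S\cup X)}$ finishes the proof. ∎

**Proposition 3.4.** *If $3\nmid k$, then $d(H_k)=k-1$ and $\nu(H_k)\equiv16/(-2)^k\pmod{\mathbb Z}$.*

*Proof.* We use the framed Homflypt skein of the annulus, in the conventions of [MH] and [HM]. The difference of the two crossings is $s-s^{-1}$ times the smoothing, a positive curl is $v^{-1}$, and a circle is $\delta=(v^{-1}-v)/(s-s^{-1})$. We quote the following facts from those papers.

The skein has a basis $Q_{\lambda,\mu}$ indexed by pairs of partitions. Here $Q_{\emptyset,\emptyset}=1$, while $A=Q_{\square,\emptyset}$ and $A^*=Q_{\emptyset,\square}$ are the two oriented cores. Encircling by a ring multiplies $Q_{\lambda,\mu}$ by

$$\delta+(s-s^{-1})\Big(v^{-1}\sum_{x\in\lambda}s^{2c(x)}-v\sum_{x\in\mu}s^{-2c(x)}\Big),$$

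where $c(x)$ is the content of the cell $x$. Further,

$$A^2=Q_{(2),\emptyset}+Q_{(1,1),\emptyset},\qquad AA^*=Q_{\square,\square}+1,$$

and $A^{*2}$ decomposes in the same way as $A^2$. For $|\lambda|=|\mu|=2$,

$$Q_{\lambda,\emptyset}\,Q_{\emptyset,\mu}=Q_{\lambda,\mu}+Q_{\square,\square}+\begin{cases}1&\text{if }\lambda=\mu,\\0&\text{if }\lambda\ne\mu.\end{cases}$$

Finally, the closure of $\sigma_1$ is $sQ_{(2),\emptyset}-s^{-1}Q_{(1,1),\emptyset}$.

Set $v=i$ and $s-s^{-1}=-iy$. Then $\delta=2/y$ and $s^2+s^{-2}=2-y^2$. A diagram of $L$ with writhe zero has the value $\delta P_L$ in the plane.

The values of $A^2$ and of the closure of $\sigma_1$ are $\delta^2$ and $-i\delta$. It follows that $Q_{(2),\emptyset}$ and $Q_{(1,1),\emptyset}$ both have the value $2y^{-2}$, as do their reverses. So $A^2A^{*2}$ decomposes as follows.

| Summand | Multiplicity | Value in the plane | Effect of a ring |
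|---|---|---|---|
| $1$ | 2 | $1$ | $\delta$ |
| $Q_{\square,\square}$ | 4 | $\delta^2-1$ | $\delta-2y$ |
| $Q_{(2),(1,1)}$ and $Q_{(1,1),(2)}$ | 1 each | $(2y^{-2}-1)^2$ | $\theta_\pm=\delta-2y(1+s^{\pm2})$ |
| $Q_{(2),(2)}$ and $Q_{(1,1),(1,1)}$ | 1 each | $4(1-y^2)y^{-4}$ | $\delta-4y+y^3$ |

The standard diagram of $H_k$ has writhe zero. Therefore

$$\begin{aligned}\delta P_{H_k}={}&2\delta^k+4(\delta^2-1)(\delta-2y)^k+(2y^{-2}-1)^2(\theta_+^k+\theta_-^k)\\&+8(1-y^2)\,y^{-4}(\delta-4y+y^3)^k .\end{aligned}\tag{3.5}$$

At $y=-1$ we have $\delta=-2$, $\ \delta-2y=0$ and $\{\theta_+,\theta_-\}=\{-2\omega,-2\omega^2\}$. So 3.5 takes the value

$$(-2)^k(2+\omega^k+\omega^{2k})=(-2)^k ,$$

which gives $d(H_k)=k-1$.

The first three terms of 3.5 lie in $2^k\mathbb Z[y^{\pm1}]$. For the third term this holds because the sum and the product of $\theta_+/2$ and $\theta_-/2$ lie in $\mathbb Z[y^{\pm1}]$. In the last term, $1-y^2$ vanishes at $-1$ and $\delta-4y+y^3$ equals 1 there, so this term has derivative 16.

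The logarithmic derivative of $\delta P_{H_k}$ at $-1$ is thus congruent to $16/(-2)^k$ modulo $\mathbb Z$. That of $\delta$ equals 1. ∎

*Proof of Theorem 1.3(b).* We may add $t_3$ to $\mathcal M$. Choose $r\ge0$ so that Proposition 3.2 holds for every move of $\mathcal M$, and so that $\nu(L)\in2^{-r}\mathbb Z$ for every $L\in\mathcal F$.

Then $\nu\in2^{-r}\mathbb Z$ for all links built from $\mathcal F$ and trivial links, and for all links which $\mathcal M$ relates to them. By Proposition 3.4 this excludes $H_k$ when $k>r+4$ and $3\nmid k$. Finally, a $t_3$ move on arcs of two different components joins these components. So $t_3$ moves turn $H_k$ into a knot, and this knot is excluded as well. ∎

For the original pair of moves we can be more precise.

**Theorem 3.6.** *The class of $\nu(L)$ in $\mathbb Z[\frac12]/\mathbb Z$ is invariant under $t_3$ and $\bar t_4$. It is additive under connected sum, vanishes on trivial links, and takes every value on knots.*

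*Proof.* Let $L$, $L'$, $L''$ have 0, 2 and 4 half twists in two oppositely directed arcs. By 1.1, both $P_L+P_{L'}$ and $P_{L'}+P_{L''}$ equal $y$ times the polynomial of the same smoothed link. So $\bar t_4$ does not change $P$ at all.

By 2.1, a $t_3$ move changes $\nu$ by

$$-2P_{L^{(1)}}(-1)/P_L(-1)-1 ,$$

which is an integer by 3.1. The values $\nu(H_k)$ generate $\mathbb Z[\frac12]/\mathbb Z$. Taking connected sums and then joining components by $t_3$ moves realizes every value on a knot. ∎

**Example 3.7.** We have $\nu(H_5)\equiv\frac12$, so $t_3$ and $\bar t_4$ do not reduce $H_5$ to a trivial link. By Theorem 1.3(a), $t_3$ and $\Theta$ reduce it to $T_5$.

## 4. Final remarks and problems

**Remark 4.1.** Apart from supplying $\bar t_4$, the move $\Theta$ entered the reduction in §2 only through Lemma 2.7. So $t_3$, $\bar t_4$ and the insertion of the five-string braid of that lemma also reduce every link to a trivial one. Lemma 2.7 is what lowers the number of strings to the optimal four.

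**Remark 4.2.** Przytycki [P2] showed that $t_3$ and $\bar t_4$ reduce links with matched diagrams to trivial links. By Theorem 3.6, a link with $\nu\notin\mathbb Z$ therefore cannot be brought to a matched diagram by these moves.

We have not classified links up to $t_3$ and $\bar t_4$ alone, and we leave the following questions open.

**Problem 4.3.**

(a) Is every link with $d(L)=0$ reducible to the unknot by $t_3$ and $\bar t_4$?

(b) Are there only finitely many $t_3,\bar t_4$ classes with a given value of $d$?

**Problem 4.4.** What is the least number of strings for a finite system of moves whose complete invariant is the number of Fox 3-colourings?

The effect of $t_k$ and $\bar t_k$ moves on special values of the Homflypt polynomial was worked out by Przytycki [P1]; formula 2.1 and the invariance of $P$ under $\bar t_4$ are special cases of his formulas. Twists such as $\Theta$ go back to Fox [F]. The factorization 2.3 is classical, see [W], and the links $H_k$ are among the generalized Hopf links of [MH].

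The closest earlier results on the $t_3,\bar t_4$ conjecture known to us are positive ones: [P2] for matched diagrams, and Tucker's thesis [T] for braid index at most five, with one possible exception. The unoriented 3-move conjecture was disproved by Dąbkowski and Przytycki [DP] by means of Burnside groups. The pair $t_3,\bar t_6$ is the subject of a recent preprint of Liu [L].

## 5. Appendix

We give the proofs of Lemmas 2.4 and 2.11.

*Proof of Lemma 2.4.* Let $a,b$ be independent vectors with $\langle a,a\rangle=\langle b,b\rangle=\langle a,b\rangle=1$. Let $M=r_ar_b$ be the product of the reflections of determinant $\epsilon$ with these roots. Choose $x$ with $\langle x,a\rangle=0$ and $\langle x,b\rangle=1$. Then

$$Ma=\epsilon^2b,\qquad Mb=a+\epsilon b,\qquad Mx=x+\epsilon a+\epsilon^2b .$$

It follows that $M^3$ fixes $a$ and $b$, and sends $x$ to $x+a+b$. It also fixes $\{a,b\}^\perp$, so it fixes the hyperplane $(a+b)^\perp$. Hence $M^3$ is the transvection with root $a+b$. This proves (i).

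A sesquilinear form over $F$ which vanishes on the diagonal is zero. So 2.3 applies to every $g\ne1$ and enlarges its fixed space. Consequently $U(W)$ is generated by the reflections and transvections with roots in $W$.

We show by induction that $\rho(B_n)$ contains those with roots in $E_n$. This is clear for $n\le2$. Let $n\ge3$, and let $u\in E_n$ satisfy $\langle u,u\rangle=1$. If $u\in E_{n-1}$, the inductive hypothesis applies. Otherwise scale $u$ so that $u-\alpha_{n-1}\in E_{n-1}$. There are two cases.

(a) If $u\notin E_{n-1}^\perp$, then 2.2 and the inductive hypothesis give $u\in\rho(B_{n-1})\alpha_{n-1}$. The reflections with root $u$ are then conjugate to $\rho(\sigma_{n-1})^{\pm1}$.

(b) If $u\in E_{n-1}^\perp$, then $\langle u,\alpha_{n-1}\rangle=\langle u,u\rangle=1$. The vector $\rho(\sigma_{n-1})u=u+\epsilon^2\alpha_{n-1}$ is not orthogonal to $\alpha_{n-2}$, so it falls under a case already treated.

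Now let $u\in E_n$ be nonzero and isotropic. There is an $a\in E_n$ with $\langle a,a\rangle=1$ and $\langle a,u\rangle=0$. For $n=3$ the vector $u$ is a multiple of $\alpha_1+\alpha_2$, and we take $a=\alpha_1$. For $n\ge4$ we use the fact that the nondegenerate three-dimensional space $E_4$ has no totally isotropic plane. By the first paragraph, the transvection with root $u$ is $(r_ar_{a+u})^3$, which lies in $\rho(B_n)$.

The same argument works for any set of consecutive generators. ∎

*Proof of Lemma 2.11.* For a conjugate $h$ of $g$ in $\rho(B_n)$, put $\Phi_h(w,w')=\langle hw-w,w'\rangle$. Write $a=\alpha_n$ and $b=\alpha_{n-1}$. An identity in $a$ and $b$ which holds for all $\Phi_h$ remains true when an element of $\rho(B_n)$ is applied to both vectors.

By hypothesis, $\Phi_h$ vanishes on the diagonal at the three vectors $\rho(\sigma_{n-1})^ja=(a+b)+\epsilon^jb$. The functions $1,\epsilon^j,\epsilon^{-j}$ of $j\in\mathbb Z_3$ are independent. Comparing the coefficients of $\epsilon^{\pm j}$ gives

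$$\Phi_h(a,b)=\Phi_h(b,b)=\Phi_h(b,a).\tag{5.1}$$

Now apply $\rho(\sigma_{n-2})^j$. It fixes $a$ and sends $b$ to $b_j=(b+\alpha_{n-2})+\epsilon^j\alpha_{n-2}$. The first member of 5.1 then contains no term in $\epsilon^j$, and the last contains no term in $\epsilon^{-j}$. So $\Phi_h(b_j,b_j)$ does not depend on $j$. Every other generator of $B_n$ multiplies $b$ by a scalar. It follows that $\mu=\Phi_h(b,b)$ is the same for all $h$.

For $k\in\rho(B_{n-1})$, 5.1 now gives $\Phi_h(a,kb)=\mu=\mu\langle a,kb\rangle$. The vectors $kb$ span $E_n$, and the orbit of $a$ spans $E_{n+1}$. So with $\lambda=1+\mu$ we have

$$(g-\lambda)E_{n+1}\subset E_n^\perp.\tag{5.2}$$

Assume first that $3\mid n$. The radical of $E_n$ is spanned by a vector $z$, which is fixed by $\rho(B_n)$. Since $E_{n-1}$ is nondegenerate, $\langle a,z\rangle\ne0$. Pairing $(g-\lambda)a$ with $z$ gives $\lambda=1$. For $x$ in the orbit of $a$ we then have $gx-x\in Fz$ and $\langle z,x\rangle\ne0$, so the hypothesis forces $gx=x$. Thus $g$ fixes $E_{n+1}+E_n^\perp=V$.

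Assume now that $3\nmid n$. Then $E_n$ is nondegenerate, and 5.2 says that $g$ acts on it as $\lambda$. If $\lambda=1$, then $g=1$. Otherwise write $a=\varpi+p$ with $p\in E_n$. The hypothesis reads $(\lambda-1)\langle p,p\rangle=0$, whence $\langle\varpi,\varpi\rangle=1$. So $E_{n+1}$ is nondegenerate too, and $n\equiv1\pmod3$. ∎

## References

[A] J. Assion, Einige endliche Faktorgruppen der Zopfgruppen, *Math. Z.* 163 (1978), 291–302.

[C] H. S. M. Coxeter, Factor groups of the braid group, *Proc. Fourth Canadian Math. Congress* (Banff, 1957), 95–122.

[CM] M. Cabanes and I. Marin, On ternary quotients of cubic Hecke algebras, *Comm. Math. Phys.* 314 (2012), 57–92.

[DP] M. K. Dąbkowski and J. H. Przytycki, Burnside obstructions to the Montesinos–Nakanishi 3-move conjecture, *Geom. Topol.* 6 (2002), 355–360.

[F] R. H. Fox, Congruence classes of knots, *Osaka Math. J.* 10 (1958), 37–41.

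[FYHLMO] P. Freyd, D. Yetter, J. Hoste, W. B. R. Lickorish, K. Millett and A. Ocneanu, A new polynomial invariant of knots and links, *Bull. Amer. Math. Soc.* 12 (1985), 239–246.

[HM] R. J. Hadji and H. R. Morton, A basis for the full Homfly skein of the annulus, *Math. Proc. Cambridge Philos. Soc.* 141 (2006), 81–100.

[K] R. Kirby (ed.), Problems in low-dimensional topology, in *Geometric Topology* (Athens, GA, 1993), AMS/IP Stud. Adv. Math. 2.2 (1997), 35–473.

[L] W. Liu, A lifting defect for oriented $t_3$ and $\bar t_6$ moves, arXiv:2610.34831.

[LM] W. B. R. Lickorish and K. C. Millett, Some evaluations of link polynomials, *Comment. Math. Helv.* 61 (1986), 349–359.

[MH] H. R. Morton and R. J. Hadji, Homfly polynomials of generalized Hopf links, *Algebr. Geom. Topol.* 2 (2002), 11–32.

[P1] J. H. Przytycki, $t_k$ moves on links, in *Braids*, Contemp. Math. 78 (1988), 615–656.

[P2] J. H. Przytycki, The $t_3,\bar t_4$ moves conjecture for oriented links with matched diagrams, *Math. Proc. Cambridge Philos. Soc.* 108 (1990), 55–61.

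[PT] J. H. Przytycki and P. Traczyk, Invariants of links of Conway type, *Kobe J. Math.* 4 (1987), 115–139.

[T] K. Tucker, *The $t_3,\bar t_4$ conjecture for links*, Ph.D. thesis, University of Nebraska–Lincoln, 2019.

[W] G. E. Wall, The structure of a unitary factor group, *Publ. Math. IHÉS* 1 (1959).
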